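\documentclass[12pt,leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Bb}{\mathfrak{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Qed}{\hfill\mbox{$\Box$}\bigskip}

\begin{document}

\title{A short proof of weak Beth definability for two-variable logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andr\'eka and N\'emeti that
two-variable first-order logic has the weak Beth definability
property. By gluing copies of a saturated model, we build a model
whose two-variable types are the orbits of pairs, so that every
implicitly defined relation on it is a union of types. The argument
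extends to infinitary two-variable logic.
\end{abstract}

\section{Introduction}\label{intro-sec}

A logic has the Beth definability property BDP if a relation that is
determined by axioms of the logic can always be defined by a formula
of the logic. Here the axioms $\Sigma$ determine the relation over a
theory $\Th$ when they have at most one solution in each model of
$\Th$. The weak Beth definability property wBDP, due to Friedman
\cite{Fri}, asks for a defining formula only when there is exactly one
solution in each model of $\Th$.

First-order logic has both properties. Its $n$-variable fragment FO$n$
lacks BDP for $n\ge 2$ \cite{ACMNS}, and it lacks even wBDP for
$n\ge 3$ (see \cite{AN14} and the references there). Ding \cite{Ding}
recently showed that wBDP also fails in the fluted fragment. In
contrast, Andr\'eka and N\'emeti \cite{AN} proved that FO$2$ has wBDP.

Their proof, the only one we know of, has three main parts. A
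construction based on an abelian group gives models in which
\emph{elements} of the same type are automorphic. Their No-cut lemma
then shows that, in such a model, the solution of $\Sigma$ cannot
separate two \emph{pairs} of the same type; this is done by building a
second solution and checking a back-and-forth system case by case.
Finally, their Cut lemma produces the defining formula from a study of
finite partitions and maximal sets of formulas.

In this paper we make \emph{pairs} of the same type automorphic from
the start (Theorem~\ref{pair-thm}). A plain gluing construction
achieves this, with no group. The No-cut lemma is then unnecessary,
since a unique solution is fixed by all automorphisms. Moreover, one
symmetric model serves two given models at once, and this lets us
replace the Cut lemma by the usual compactness argument. The proof of
wBDP (Theorem~\ref{wbeth-thm}) quotes only the compactness theorem and
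the existence of $\omega$-saturated elementary extensions.

The plan of solving $\Sigma$ in a symmetric model and carrying the
solution back is from \cite{AN}, as are the notion of 2-homogeneity and
its derivation from saturation. The gluing is amalgamation in the style
of Fra\"{\i}ss\'e and J\'onsson \cite{Fra,Jon}. Setting aside the
elements that are alone in their type, the ``kings'', is a standard
device for FO$2$ \cite{GKV}. The word ``network'' is borrowed from
algebraic logic \cite{HH}.

Section~\ref{pair-sec} contains the construction, and
section~\ref{wbeth-sec} contains the proof of wBDP. In the closing
remarks we compare the construction with that of \cite{AN} and answer
the question about infinitary logic asked there.

\section{Pair-transitive models of FO$2$}\label{pair-sec}

As in \cite{AN}, $\Ll$ is a language consisting of any number of binary
relation symbols, and FO$2(\Ll)$ is the set of first-order formulas of
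$\Ll$, with equality, in which no variable other than $x,y$ occurs. The
universe of a model $\Mm$ is $M$. The \emph{type} $\tp(a,b)$ of a pair
in a model is the set of FO$2(\Ll)$-formulas true under $x\mapsto a$,
$y\mapsto b$. We put $\tp(a)=\tp(a,a)$. Independently of the model,
\[\tag{T} \mbox{$\tp(a,b)$ determines $\tp(b,a)$, $\tp(a)$, $\tp(b)$,
and whether $a=b$.}\]
Indeed, $\tp(b,a)$ is obtained by interchanging $x$ and $y$ everywhere,
$\varphi\in\tp(a)$ iff $\exists y(x=y\land\varphi)\in\tp(a,b)$, these
two facts together give $\tp(b)$, and $x=y$ is a formula.

We will work with sets whose pairs are labelled by types.

\begin{Def}[network]\label{net-def}
Let $\Mm$ be a model and let $T=\{\tp(a,b) : a,b\in M\}$.
\begin{description}
\item{(i)} A \emph{network over $\Mm$} is a nonempty set $A$ with a
labelling $\ell:A\times A\to T$ in which each pair $(u,v)$ is a
\emph{copy} of some pair $(a,b)$ of $M$. Writing $\ell(u)$ for
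$\ell(u,u)$, this means that $u=v$ iff $a=b$, and
\[ \ell(u,v)=\tp(a,b),\quad \ell(v,u)=\tp(b,a),\quad
\ell(u)=\tp(a),\quad \ell(v)=\tp(b).\]
\item{(ii)} $A$ is \emph{full} if for all $u\in A$ and $a,b\in M$ with
$\ell(u)=\tp(a)$ there is $v\in A$ with $\ell(u,v)=\tp(a,b)$.
\item{(iii)} A \emph{partial isomorphism} is a partial map $f$ between
networks such that $\ell(f(u),f(v))=\ell(u,v)$ for all $u,v$ in its
domain. An \emph{automorphism} of $A$ is a partial isomorphism from all
of $A$ onto $A$. \Qed
\end{description}
\end{Def}

Partial isomorphisms are injective, because $u=v$ iff the formula $x=y$
is in $\ell(u,v)$. By (T), the following holds in one network or
between two networks over $\Mm$:
\[\tag{N} \mbox{if $\ell(u,v)=\ell(u',v')$, then $u\mapsto u'$,
$v\mapsto v'$ is a partial isomorphism.}\]
The set $M$ labelled by $\tp$ is a network over $\Mm$. The model $\Mm$
is called \emph{2-homogeneous} when this network is full.

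\begin{thm}\label{pair-thm}
If $\Mm$ is 2-homogeneous, then the network $M$ extends to a full
network $N$ over $\Mm$ in which any pair can be taken to any other pair
with the same label by an automorphism.
\end{thm}

\noindent{\bf Proof.} Call $k\in M$ a \emph{king} if no other element
of $M$ has the type of $k$. Let $A$ be any network over $\Mm$ that
extends $M$. For a king $k$ and $u,u'\in A$ we have
\begin{gather}
\tag{K1} \ell(u)=\ell(k)\quad\mbox{implies}\quad u=k,\\
\tag{K2} \ell(u)=\ell(u')\quad\mbox{implies}\quad \ell(u,k)=\ell(u',k).
\end{gather}
In (K1), the pair $(u,k)$ must be a copy of $(k,k)$. In (K2), the two
pairs are copies of some $(a,k)$ and $(a',k)$ with $\tp(a)=\tp(a')$. By
2-homogeneity, $\tp(a,k)=\tp(a',k')$ for some $k'\in M$. Then $k'$ has
the type of $k$, so $k'=k$.

By (K1), a partial isomorphism of $A$ fixes each king in its domain. By
(K2) and (N), it remains a partial isomorphism when we extend it by the
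identity on all kings. We use this to prove
\[\tag{G} \parbox{0.82\textwidth}{$A$ extends to a network $A^+$ such
that each partial isomorphism $f$ of $A$ extends to a partial
isomorphism $f^+$ of $A^+$ with domain $A$.}\]
It is enough to treat those $f$ that are defined on all kings. For each
such $f$ we glue a copy of $A$ to $A$ along $f$. That is, for each
$u\in A$ outside the domain of $f$ we add a new point $u_f$, we extend
$f$ to an injection $f^+$ on $A$ by $f^+(u)=u_f$, and we put
\[ \ell(f^+(u),f^+(v))=\ell(u,v)\quad\mbox{for all $u,v\in A$}.\]
No conflict arises: pairs of old points keep their labels because $f$
is a partial isomorphism, and each new point lies in just one of the
sets $f^+[A]$.

Now $\ell(w)$ is defined for every point $w$. If $w$ is new, then
$\ell(w)$ is not the type of a king, by (K1), so it is the type of at
least two elements of $M$. Each unordered pair $\{w,z\}$ that is still
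unlabelled consists of two distinct points, at least one of them new.
So we can choose \emph{distinct} $a,b\in M$ with $\tp(a)=\ell(w)$ and
$\tp(b)=\ell(z)$, and put $\ell(w,z)=\tp(a,b)$ and
$\ell(z,w)=\tp(b,a)$. Every pair is now a copy of a pair of $M$, and
(G) is proved.

Let $A_0=M$, $A_{n+1}=A_n^+$ and $N=\bigcup_{n<\omega}A_n$. Then $N$ is
a network. Assume that $\ell(u,v)=\ell(u',v')$, with all four points in
$A_n$, and let $f_n$ be the partial isomorphism given by (N). For
$m\ge n$, apply (G) to $f_m$ if $m$ is even and to $f_m^{-1}$ if $m$ is
odd. This extends $f_m$ to a partial isomorphism $f_{m+1}$ of $A_{m+1}$
whose domain, respectively range, is $A_m$. The union of the $f_m$ is
an automorphism of $N$ taking $(u,v)$ to $(u',v')$.

Finally, $N$ is full. If $u\in N$, $a,b\in M$ and $\ell(u)=\tp(a)$,
then some automorphism $\alpha$ takes $(a,a)$ to $(u,u)$, and
$\ell(u,\alpha(b))=\tp(a,b)$. \Qed

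\section{The weak Beth definability property of FO$2$}\label{wbeth-sec}

Let $\Ll^+$ be $\Ll$ together with a new binary relation symbol $\R$.
Types always refer to $\Ll$. Open formulas in a theory are read as
their universal closures.

\begin{Def}[wBDP for FO$2$]\label{wbeth-def}
Let $\Th\subseteq\mathrm{FO}2(\Ll)$ and
$\Sigma\subseteq\mathrm{FO}2(\Ll^+)$. A \emph{solution} of $\Sigma$ in
$\Mm$ is a relation $R\subseteq M\times M$ with
$\langle\Mm,R\rangle\models\Sigma$.
\begin{description}
\item{(i)} $\Sigma$ is a \emph{strong implicit definition} over $\Th$
if it has exactly one solution in each model of $\Th$.
\item{(ii)} FO$2$ \emph{has the weak Beth definability property} if,
for all $\Ll$ and $\Th$ and each strong implicit definition $\Sigma$
over $\Th$, there is $\varphi\in\mathrm{FO}2(\Ll)$ with
$\Th\cup\Sigma\models\forall x\forall y(\R(x,y)\leftrightarrow\varphi)$.
\Qed
\end{description}
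\end{Def}

\begin{thm}[Andr\'eka and N\'emeti \cite{AN}]\label{wbeth-thm}
FO$2$ has the weak Beth definability property.
\end{thm}

We need two routine lemmas. A network $A$ over $\Mm$ gives an
$\Ll$-model $\Aa$ with universe $A$, in which a symbol $P$ holds of
$(u,v)$ iff the formula $P(x,y)$ is in $\ell(u,v)$. If the network is a
model labelled by its own types, this gives back that model. For
$X\subseteq T$ we write $X^A=\{(u,v)\in A\times A : \ell(u,v)\in X\}$.

\begin{lem}[Transfer lemma]\label{transfer-lem}
Let $A,B$ be full networks over $\Mm$ and let $X\subseteq T$. If
$u,v\in A$, $u',v'\in B$ and $\ell(u,v)=\ell(u',v')$, then $(u,v)$ in
$\langle\Aa,X^A\rangle$ and $(u',v')$ in $\langle\Bb,X^B\rangle$
satisfy the same FO$2(\Ll^+)$-formulas.
\end{lem}

\noindent{\bf Proof of Lemma~\ref{transfer-lem}.} We use induction on
formulas, for all pairs at once. The atomic case follows from (N), and
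the Boolean cases are immediate. Assume that $\exists y\varphi$ holds
of $(u,v)$, say $\varphi$ holds of $(u,w)$. The pair $(u,w)$ is a copy
of some $(a,b)$ with $\tp(a)=\ell(u)=\ell(u')$. As $B$ is full, there
is $w'\in B$ with $\ell(u',w')=\tp(a,b)=\ell(u,w)$. By induction
$\varphi$ holds of $(u',w')$, so $\exists y\varphi$ holds of $(u',v')$.
The converse follows by interchanging $A$ and $B$. The case of
$\exists x\varphi$ is the same with the pairs reversed, which (N)
allows. \Qed

\begin{lem}[Saturation lemma]\label{sat-lem}
Let $\Mm,\Mm'$ be $\omega$-saturated, and let $a\in M$ and $a'\in M'$
have the same type. Then for each $b\in M$ there is $b'\in M'$ with
$\tp(a,b)=\tp(a',b')$.
\end{lem}

\noindent{\bf Proof of Lemma~\ref{sat-lem}.} The set $\tp(a,b)$ is
closed under conjunction, and $\exists y\theta\in\tp(a)=\tp(a')$ for
each $\theta$ in it. So $\{\theta(a',y) : \theta\in\tp(a,b)\}$ is
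finitely satisfiable in $\Mm'$, and by saturation some $b'$ satisfies
it. Then $\tp(a,b)\subseteq\tp(a',b')$, and equality holds because a
type contains each formula or its negation. \Qed

\noindent{\bf Proof of Theorem~\ref{wbeth-thm}.} Let $\Sigma$ be a
strong implicit definition over $\Th$ and put $\Gamma=\Th\cup\Sigma$.
We first show that the type of a pair decides whether it is in $\R$:
\[\tag{$*$} \parbox{0.82\textwidth}{if $\langle\Mm,R\rangle$ and
$\langle\Mm',R'\rangle$ are models of $\Gamma$, and $a,b\in M$,
$a',b'\in M'$ satisfy $\tp(a,b)=\tp(a',b')$, then $R(a,b)$ iff
$R'(a',b')$.}\]
Every model has an $\omega$-saturated elementary extension
\cite[section 5.1]{CK}. So we may assume that $\langle\Mm,R\rangle$ and
$\langle\Mm',R'\rangle$, and hence $\Mm$ and $\Mm'$, are
$\omega$-saturated. By Lemma~\ref{sat-lem}, $\Mm$ is 2-homogeneous.
Given $c',d'\in M'$, the same lemma yields first $c\in M$ with
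$\tp(a,c)=\tp(a',c')$, so that $\tp(c)=\tp(c')$, and then $d\in M$ with
$\tp(c,d)=\tp(c',d')$. Thus, by (T), $M'$ labelled by its types is a
network over $\Mm$. It is full by Lemma~\ref{sat-lem}.

Let $N$ be the network given by Theorem~\ref{pair-thm}. Each of the
full networks $M,N,M'$ has a pair labelled $\tp(a,b)$. So, by
Lemma~\ref{transfer-lem}, for every $X\subseteq T$ the models
\[ \langle\Mm,X^M\rangle,\qquad \langle\Nn,X^N\rangle,\qquad
\langle\Mm',X^{M'}\rangle \]
satisfy the same FO$2(\Ll^+)$-sentences. In particular
$\Nn\models\Th$, so $\Sigma$ has a unique solution $S$ in $\Nn$. An
automorphism of the network $N$ is an automorphism of $\Nn$, so it
takes $S$ to a solution, that is, to $S$. Since pairs with the same
label are automorphic, $S=X^N$ for some $X\subseteq T$. For this $X$,
all three displayed models satisfy $\Sigma$, and uniqueness gives
$R=X^M$ and $R'=X^{M'}$. Thus both $R(a,b)$ and $R'(a',b')$ are
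equivalent to $\tp(a,b)\in X$, and ($*$) is proved.

The rest is the standard compactness argument. Let
\[ \Phi=\{\varphi\in\mathrm{FO}2(\Ll) :
\Gamma\models\forall x\forall y(\R(x,y)\to\varphi)\}.\]
Assume that a pair $(a,b)$ in a model $\langle\Mm,R\rangle$ of $\Gamma$
satisfies $\Phi$. No $\theta\in\tp(a,b)$ has $\lnot\theta\in\Phi$, so
each such $\theta$ is satisfiable together with $\Gamma$ and $\R(x,y)$.
By compactness, so is the whole of $\tp(a,b)$, and hence $R(a,b)$ by
($*$). Thus $\Gamma$ and $\Phi$ together imply $\R(x,y)$. By
compactness again, some finite conjunction $\varphi$ of members of
$\Phi$ implies $\R(x,y)$ in all models of $\Gamma$. As
$\varphi\in\Phi$, it defines $\R$. \Qed

\bigskip
\noindent{\bf Remarks on the construction and on infinitary logic.}

(1) By Lemma~\ref{transfer-lem}, the label of a pair in $N$ is its type
in $\Nn$. So every model is FO$2$-equivalent to one in which pairs of
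the same type are automorphic. This strengthens the corresponding
statement about elements in \cite{AN}. That paper also aims at keeping
finite models finite. Our construction does not do so, and wBDP does
not require it.

(2) The separate treatment of kings cannot simply be dropped, since
FO$2$ can say that a formula holds of just one element. The group
construction in the November 2020 version of \cite{AN} makes several
copies of every 1-type, so it too needs an extra clause for kings.

(3) Let $L^2_{\infty,\omega}$ be FO$2$ with conjunctions and
disjunctions of arbitrary sets of formulas. Question~1 of \cite{AN}
asks whether this logic has wBDP. We read the question as in
Definition~\ref{wbeth-def}: $\Th$ and $\Sigma$ are sets, and models of
all sizes are admitted.

\begin{thm}\label{inf-thm}
$L^2_{\infty,\omega}$ has the weak Beth definability property.
\end{thm}

Compactness is replaced here by the boundedness theorem \cite{LE},
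\cite[Chapter~VII]{Bar}: if a sentence of $L_{\infty,\omega}$ has
models in which $<$ is a well-ordering of arbitrarily large order type,
then it has a model in which $<$ has an infinite descending sequence.
We use it in the way Barwise and van Benthem \cite{BvB} do for
interpolation.

\bigskip
\noindent{\bf Proof.} First, ($*$) holds for
$L^2_{\infty,\omega}$-types. Given $\Mm$ and $\Mm'$, use as types the
classes of pairs of these two models under
$L^2_{\infty,\omega}(\Ll)$-equivalence. Each class is defined in these
models by one formula $\theta$, a conjunction of formulas separating it
from the other classes. Transferring $\exists y\theta$ proves
Lemma~\ref{sat-lem} for $\Mm,\Mm'$ without saturation.
Theorem~\ref{pair-thm} uses only (T) and 2-homogeneity, and the
induction in Lemma~\ref{transfer-lem} passes through infinite
conjunctions. So the proof of ($*$) applies.

For each ordinal $\alpha$ there is, up to equivalence, only a set of
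$\Ll$-formulas of quantifier rank at most $\alpha$. Hence the
\emph{$\alpha$-type} of a pair, consisting of those it satisfies, is
expressed by one such formula. It suffices to find $\alpha$ for which
($*$) holds with $\alpha$-types. Then $\R$ is defined by the
disjunction of the $\alpha$-types of the pairs that belong to $\R$ in
models of $\Gamma$.

Suppose that for each $\alpha$ there is a counterexample
$\langle\Mm,R,a,b\rangle$, $\langle\Mm',R',a',b'\rangle$. Put these two
models and the ordering $\langle\alpha+1,<\rangle$ side by side in one
structure. Add a 5-ary relation that gives, for each $\beta\le\alpha$,
the relation $E_\beta$ of having the same $\beta$-type between pairs of
$M$ and pairs of $M'$. All these structures satisfy one
$L_{\infty,\omega}$-sentence, which says:
\begin{itemize}
\item both models satisfy $\Gamma$, and exactly one of $R(a,b)$,
$R'(a',b')$ holds;
\item each $E_\beta$ relates $(a,b)$ to $(a',b')$, and it relates only
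pairs that satisfy the same atomic $\Ll$-formulas;
\item for $\gamma<\beta$, any change of one coordinate in either of two
$E_\beta$-related pairs can be matched by a change of the same
coordinate in the other, so that the new pairs are $E_\gamma$-related.
\end{itemize}
By boundedness, this sentence has a model with
$\beta_0>\beta_1>\cdots$. There, by induction on formulas, pairs
related by some $E_{\beta_n}$ satisfy the same
$L^2_{\infty,\omega}(\Ll)$-formulas. Applied to $(a,b)$ and $(a',b')$,
this contradicts ($*$). \Qed

\end{document}
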